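\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Uniform base point free theorems]
{Uniform base point free theorems for families of proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Nlc}{\operatorname{Nlc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
In any proper family over a Noetherian scheme, the fibers on which all
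large powers of a given line bundle are globally generated form a
constructible set, and ``large'' can be made independent of the fiber.
The fibers may be reducible, non-reduced, and of any characteristic.
We deduce uniform finite generation of section rings, boundedness of
contractions, and a criterion for semi-ampleness by reduction modulo primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the words ``for every $m\gg 0$'' in the conclusion of
the base point free theorem (see \cite[Theorem 3.3]{km}).
A line bundle $L$ on a proper scheme has $L^m$ globally generated for every
$m\gg 0$ exactly when it is the pull-back of an ample {\em{line bundle}}
by a morphism. Suppose that the scheme and the line bundle move in a family.
Is this condition constructible, and is there one bound on $m$ that works
on all the fibers which satisfy it?

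For the fibers on which $L$ is ample, the answer follows from the openness
of ampleness. For the fibers on which $L$ is nef and $aL-(K_X+\Delta)$ is
ample, with $a$ fixed and $(X,\Delta)$ log canonical, a uniform globally
generated power is given by the effective base point free theorems of
Koll\'ar \cite{kollar-eff} and Fujino \cite{fujino-eff}. These rest on
vanishing theorems, which are not available for arbitrary schemes.
There is also a reason to expect a negative answer in general.
Semi-ampleness is {\em{not}} a constructible condition, since it can hold on
a dense countable set of fibers and fail on the generic fiber
(see Example \ref{ex-torsion}). It passes easily from the generic fiber to
nearby fibers (see \cite[Lemma 2.14]{birkar-moduli}), but the standard
argument in the opposite direction needs very general fibers over an
uncountable field (cf.~\cite[Lemma 6.1]{ct}).
We show that both questions nevertheless have an affirmative answer,
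with no further hypothesis.

\begin{thm}\label{main}
Let $X\to T$ be a proper morphism to a Noetherian scheme and let $L$ be a
line bundle on $X$. Then
$$
T_1=\{t\in T\mid L_t^m \text{ is globally generated for every } m\gg 0\}
$$
is constructible. Moreover, there is an integer $m_0$ such that $L_t^m$ is
globally generated for every $t\in T_1$ and every $m\geq m_0$.
\end{thm}

For a line bundle $L$ on a proper scheme $X$ over a field, let $M(X,L)$ be
the semigroup of those $m>0$ for which $L^m$ is globally generated.
The {\em{exponent}} $e(X,L)$ is the greatest common divisor of $M(X,L)$
(cf.~\cite[2.1.B]{laz}). We put $e(X,L)=\infty$ when $L$ is not semi-ample.
Theorem \ref{main} is contained in the case $e=1$ of the next statement.

\begin{thm}[Main theorem]\label{main2}
Let $X\to T$ be a proper morphism to a Noetherian scheme, let $L$ be a line
bundle on $X$, and let $e$ be a positive integer. Then
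$$
T_e=\{t\in T\mid e(X_t,L_t) \text{ divides } e\}
$$
is a disjoint union of finitely many integral affine locally closed
subschemes $U=\Spec A$ of $T$, each of which has the following properties.
\begin{itemize}
\item[(1)] $R_U=\bigoplus_{m\geq 0}H^0(X\times_TU,L^m)$ is a finitely
generated flat $A$-algebra.
\item[(2)] $R_U\otimes_Ak(t)\simeq\bigoplus_{m\geq 0}H^0(X_t,L_t^m)$ for
every $t\in U$.
\item[(3)] The semigroup $M(X_t,L_t)$ is the same for all $t\in U$.
\end{itemize}
In particular, if $T$ is integral and $e(X_t,L_t)$ is bounded on a Zariski
dense subset of $T$, then $L$ is semi-ample on the generic fiber.
\end{thm}

\begin{rem}
The morphism $X\to T$ need not be flat or projective, and $T$ may have mixed
characteristic. The hypothesis $t\in T_e$ gives no bound on any element of
$M(X_t,L_t)$; the existence of such a bound is the content of the theorem.
Our proof does not give an explicit value of $m_0$. We do not know a place
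in the literature where the two questions above are formulated in this
generality.
\end{rem}

The first consequence concerns the contractions defined by the fibers.

\begin{thm}[Boundedness of contractions]\label{thm-contr}
In the situation of {\em{Theorem \ref{main}}}, write $L_t\simeq g_t^*H_t$
for $t\in T_1$, where $g_t:X_t\to Y_t$ satisfies
$g_{t*}\mathcal O_{X_t}\simeq\mathcal O_{Y_t}$ and $H_t$ is an ample line
bundle on $Y_t$. Then there is an integer $m_1$ such that, for every
$t\in T_1$, the section ring of $L_t$ is generated in degrees at most $m_1$
and $H_t^m$ is very ample for every $m\geq m_1$. Only finitely many
functions $m\mapsto h^0(X_t,L_t^m)$, $m\geq 0$, occur for $t\in T_1$.
\end{thm}

Theorem \ref{thm-contr} may be compared with Matsusaka's big theorem
\cite{matsusaka} and its extensions to singular varieties
(see \cite{kollar-moduli}). There one assumes that the polarized variety has
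bounded numerical invariants. Here $Y_t$ is an arbitrary scheme, and we
assume instead that it is a contraction of a member of a bounded family.
The family can be removed from the statement as follows.

\begin{thm}[Uniform base point free theorem I]\label{thm-num}
Fix integers $N,e>0$ and $d$, and polynomials $P$ and $Q$. There is an
integer $m_0=m_0(N,e,d,P,Q)$ with the following property. Let $k$ be any
field, let $X\subset\mathbb P^N_k$ be a closed subscheme with Hilbert
polynomial $P$, and let $L$ be a line bundle on $X$ with Hilbert polynomial
$Q$ such that $L\otimes\mathcal O_X(d)$ is globally generated. If $e(X,L)$
divides $e$, then $L^{em}$ is globally generated for every $m\geq m_0$.
\end{thm}

Theorem \ref{main} makes every base point free theorem with the conclusion
``for every $m\gg 0$'' uniform in families. We record two instances.
In contrast with \cite{kollar-eff} and \cite{fujino-eff}, the bound depends
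on the family, but it does not depend on $a$, and the pair need not be log
canonical.

\begin{thm}[Uniform base point free theorem II]\label{thm-pairs}
Let $X\to T$ be a projective morphism of schemes of finite type over
$\mathbb C$ and let $L$ be a line bundle on $X$. There is an integer $m_0$
with the following property. Let $t\in T$ be a closed point such that $L_t$
is nef. Assume that one of the following holds for some effective
$\mathbb R$-divisor $\Delta$ on $X_t$ and some real number $a>0$.
\begin{itemize}
\item[(i)] $(X_t,\Delta)$ is semi log canonical, and
$aL_t-(K_{X_t}+\Delta)$ is nef and log big with respect to $(X_t,\Delta)$.
\item[(ii)] $X_t$ is a normal variety, $K_{X_t}+\Delta$ is
$\mathbb R$-Cartier, $aL_t-(K_{X_t}+\Delta)$ is ample, and the restriction
of $L_t^m$ to the non-lc subscheme $\Nlc(X_t,\Delta)$ is globally generated
for every $m\gg 0$.
\end{itemize}
Then $L_t^m$ is globally generated for every $m\geq m_0$.
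\end{thm}

A line bundle which is not semi-ample in characteristic zero can become
semi-ample modulo every prime. Keel's theorem \cite{keel} is a rich source
of such examples; see also \cite[Section 5]{langer} and \cite{witaszek}.
The main theorem shows that the exponent always detects this phenomenon.

\begin{thm}[Reduction modulo primes]\label{thm-modp}
Let $F$ be a number field, let $X$ be a proper scheme over a non-empty open
subset of $\Spec\mathcal O_F$, and let $L$ be a line bundle on $X$. Then $L$
is semi-ample on $X_F$ if and only if $e(X_{\mathfrak p},L_{\mathfrak p})$
is bounded on some infinite set of primes $\mathfrak p$.
\end{thm}

More generally, growth of the exponent is the only obstruction to the
constructibility of semi-ampleness.

\begin{cor}\label{cor-locus}
In the situation of {\em{Theorem \ref{main}}}, the set of points $t\in T$
such that $L_t$ is semi-ample is constructible if and only if $e(X_t,L_t)$
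is bounded on it.
\end{cor}

\begin{say}[The method]
The essential point is the last sentence of Theorem \ref{main2}.
We build the generic fiber from normal varieties and schemes of smaller
dimension, by gluing and by square-zero thickening. After a gluing, the
section ring is the equalizer of two finite homomorphisms of graded
algebras. The sections which extend to a thickening form the kernel of a
derivation. Such subalgebras need not be finitely generated, and they can
jump on a dense set of fibers. On a fiber of exponent one, however, the
target of the contraction has {\em{integral}} degree. This bounds the
degrees of the field extensions involved (Lemma \ref{lem-degree}).
As a result, norms produce invariant sections of bounded degree, and no
inseparability occurs in large characteristic.

Several ingredients are not new. The reduction along the conductor and the
nilradical follows Keel \cite{keel} (see also \cite{ferrand}). The passage
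from a nef and big line bundle to a thickened divisor by Fujita's vanishing
theorem is as in \cite{keel} and \cite{birkar-aug}. The construction of
invariants by symmetric functions, followed by induction on the conductor,
comes from the theory of quotients by finite equivalence relations
(see \cite{kollar-quot}). In positive characteristic, \cite{keel} and
\cite{kollar-quot} remove the remaining obstructions by the Frobenius
morphism. Propositions \ref{prop-der} and \ref{prop-eq} replace that step.
\end{say}

The paper is arranged as follows. Section \ref{sec2} sets up graded algebras
and specialization. Section \ref{sec3} proves the two finiteness statements
for derivations and equalizers. We prove Theorem \ref{main2} in
Section \ref{sec4} and the remaining results of this introduction in
Section \ref{sec5}. The examples in Section \ref{sec6} show that the
hypotheses cannot be dropped.

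\begin{notation}
We write $L^m$ for $L^{\otimes m}$ and call a line bundle {\em{free}} if it
is globally generated. The section ring
$\bigoplus_{m\geq 0}H^0(X,L^m)$ is denoted by $R(X,L)$.
A {\em{variety}} is an integral separated scheme of finite type over a field.
For a proper scheme $X$ over a field, $M(X,L)$ does not change under field
extension. The exponent $e(X,L)$ divides $e$ if and only if $L^{em}$ is
free for every $m\gg 0$. Dimensions of rings and modules are Krull
dimensions, unless a field appears as a subscript.
\end{notation}

\section{Preliminaries}\label{sec2}

We begin with the geometric meaning of exponent one.

\begin{lem}\label{lem-contr}
Let $L$ be a line bundle on a proper scheme $X$ over a field. Then
$e(X,L)=1$ if and only if $L\simeq g^*H$, where $g:X\to Y$ is a morphism to a
projective scheme with $g_*\mathcal O_X\simeq\mathcal O_Y$ and $H$ is an
ample line bundle on $Y$. In this case $Y=\Proj R(X,L)$ and
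$H=\mathcal O_Y(1)$.
\end{lem}

\begin{proof}
Assume that $L^m$ and $L^{m+1}$ are free. Together they define a morphism
from $X$ to a product of two projective spaces. Let $g:X\to Y$ be the first
map in its Stein factorization. Then $L^m\simeq g^*H'$ and
$L^{m+1}\simeq g^*H''$ with $H'\otimes H''$ ample. Put
$H=H''\otimes H'^{-1}$. We have $g^*H\simeq L$. Since $g^*$ is injective on
Picard groups, $H^{2m+1}\simeq H'\otimes H''$, so $H$ is ample.
The converse is clear, and the last assertion follows from
$R(X,L)=R(Y,H)$.
\end{proof}

\begin{say}[Graded algebras]\label{say-graded}
A {\em{graded algebra}} over a field $k$ is a finitely generated commutative
$k$-algebra $R=\bigoplus_{m\geq 0}R_m$ with $\dim_kR_0<\infty$.
Homomorphisms preserve degrees. A {\em{subalgebra}} $E\subset R$ is a graded
$k$-subalgebra, not assumed to be finitely generated. By the graded Nakayama
lemma, the following conditions are equivalent.
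\begin{itemize}
\item[(a)] $R$ is a finite $E$-module.
\item[(b)] The homogeneous elements of $E$ of positive degree have no common
zero on $\Proj R$.
\item[(c)] For some $m>0$, the elements of $E_m$ have no common zero on
$\Proj R$.
\end{itemize}
When they hold, $E$ is a graded algebra by the Artin--Tate lemma, and
$\Proj R\to\Proj E$ is finite and surjective.
\end{say}

\begin{defn}[Full subalgebras]
A subalgebra $E$ of a graded algebra $R$ is {\em{full}} in $R$ if the
elements of $E_m$ have no common zero on $\Proj R$ for {\em{every}} $m\gg 0$.
\end{defn}

Let $E$ be full in $R$. The image of $E$ under a finite homomorphism
$R\to R'$ is full in $R'$. If $E\subset E'\subset R$, then $E'$ is full in
$R$, and $E$ is full in $E'$ because $\Proj R\to\Proj E'$ is surjective.

For a graded algebra $B$ of dimension $\nu+1\geq 1$, we put
$$
\mu(B)=\limsup_{m\to\infty}\frac{\nu!\,\dim_kB_m}{m^{\nu}}<\infty .
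$$
This number depends only on the Hilbert function of $B$.

\begin{lem}[Degree bound]\label{lem-degree}
Let $B$ be a graded algebra which is a domain of positive dimension, and let
$E$ be full in $B$. Then $[\Frac B:\Frac E]\leq\mu(B)$.
\end{lem}

\begin{proof}
Put $Y=\Proj E$ and $\nu=\dim Y$. For every $y\in Y$, there are $m>0$,
$f\in E_m$, and $g\in E_{m+1}$ such that $f$ and $g$ do not vanish at $y$.
Then $g/f$ is a unit of degree one in $E_{fg}$. Hence $\mathcal O_Y(1)$ is an
ample line bundle and $\mathcal O_Y(m)=\mathcal O_Y(1)^m$. For $m\gg 0$ we
have $\dim_kE_m=\chi(Y,\mathcal O_Y(1)^m)$. This is an integer-valued
polynomial of degree $\nu$, so $\mu(E)$ is a positive integer.
Let $r=[\Frac B:\Frac E]$. The finite $E$-module $B$ has a graded free
submodule of rank $r$ whose quotient has smaller dimension. Therefore
$\mu(B)=r\mu(E)\geq r$.
\end{proof}

The next two lemmas are standard. What matters is that a single open set
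works for all powers of $L$ at once.

\begin{lem}\label{lem-bc}
Let $X$ be a proper scheme over a Noetherian domain $A$, let $L$ be a line
bundle generated by sections $s_0,\dots,s_r$, and let $\mathcal F$ be a
coherent sheaf on $X$. Then each
$\bigoplus_{m\geq 0}H^i(X,\mathcal F\otimes L^m)$ is a finite module over
$A[s_0,\dots,s_r]$. After inverting one non-zero element of $A$, all the
modules $H^i(X,\mathcal F\otimes L^m)$ with $i,m\geq 0$ are flat over $A$ and
commute with arbitrary base change.
\end{lem}

\begin{proof}
The sections embed $V=\Spec_X\bigoplus_{m\geq 0}L^m$ as a closed subscheme
of $X\times\mathbb A^{r+1}$. So $V$ is proper over $\mathbb A^{r+1}_A$.
The direct sums in question are the cohomology groups of the pull-back of
$\mathcal F$ to $V$. Hence they are finite over the polynomial ring, and
only finitely many of them are non-zero. By generic freeness, we can make
all of them, and also $\mathcal F$, flat over $A$. A \v Cech complex of
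$\mathcal F\otimes L^m$ is then a bounded complex of flat modules with flat
cohomology. The cohomology of such a complex commutes with base change.
\end{proof}

In particular, if $L$ is free on a proper scheme $X$ over a field, then
$R(X,L)$ is a graded algebra. The natural morphism $X\to\Proj R(X,L)$ is
surjective. So a set of sections of $L^m$, $m>0$, has a common zero on $X$
if and only if it has one on $\Proj R(X,L)$.

\begin{lem}\label{lem-generic}
Let $X$ be a proper scheme over a Noetherian domain $A$, and let $L$ be a
line bundle which is semi-ample on the generic fiber. Then some non-empty
affine open subset $U$ of $\Spec A$ has the properties $(1)$, $(2)$, and
$(3)$ of {\em{Theorem \ref{main2}}}.
\end{lem}

\begin{proof}
After shrinking $\Spec A$, some power $L^c$ with $c>0$ is free. We apply
Lemma \ref{lem-bc} to $L^c$ and to
$\mathcal F=\mathcal O_X\oplus L\oplus\dots\oplus L^{c-1}$.
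This gives (1) and (2). Let $B_m\subset X$ be the common zero set of
$H^0(X,L^m)$. By (2), $L_t^m$ is free if and only if $B_m\cap X_t$ is empty.
Since $B_{m+c}\subset B_m$ and $X$ is Noetherian, there are only finitely
many distinct sets $B_m$. Their images in $\Spec A$ are closed. We obtain (3)
by removing those images which are proper subsets.
\end{proof}

\begin{say}[Specialization]\label{say-spec}
Let $A$ be a Noetherian domain, let $S\subset\Spec A$ be a dense subset, and
let $K$ be an algebraic closure of $\Frac A$.

A finite collection of objects of finite type over $K$ has a model over a
finitely generated $A$-subalgebra $A'\subset K$. This applies to schemes,
coherent sheaves, graded algebras, finite modules, morphisms between them,
and derivations. Two models become isomorphic after enlarging $A'$, and we
enlarge $A'$ whenever we introduce a new object. For $t\in\Spec A'$, the
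subscript $t$ denotes the base change of the model to an algebraic closure
of $k(t)$.

We say that an assertion holds {\em{for general $t$ over $S$}} if there is
a non-empty open subset of $\Spec A'$ such that the assertion holds at all
of its points lying over $S$. Such points exist, because the image of the
open subset contains a non-empty open subset of $\Spec A$ by Chevalley's
theorem.

For given objects, the following hold for all $t$ in a non-empty open subset
of $\Spec A'$. The first three are the usual consequences of generic
flatness and constructibility (see \cite[6.9 and \S\S 8--9]{ega4}); the
second uses that $K$ is algebraically closed. The last one is
Lemma \ref{lem-bc}.
\begin{itemize}
\item[(S1)] An exact sequence of coherent sheaves, or of finite modules over
a graded algebra, remains exact. The Hilbert function of a finite graded
module does not change.
\item[(S2)] A scheme which is non-empty, integral, or normal remains so.
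Dimensions, ampleness, and intersection numbers are preserved.
\item[(S3)] A line bundle $L$ on a proper scheme is free if and only if
$L_t$ is free.
\item[(S4)] If $L$ is free on a proper scheme $X$ and $\mathcal F$ is
coherent, then $\bigoplus_{m\geq 0}H^i(X,\mathcal F\otimes L^m)$ specializes
to $\bigoplus_{m\geq 0}H^i(X_t,\mathcal F_t\otimes L_t^m)$. This is
compatible with pull-backs and connecting homomorphisms.
\end{itemize}
\end{say}

\section{Kernels of derivations and equalizers}\label{sec3}

We keep the setting of \ref{say-spec}. Let $R$ be a graded algebra over $K$.
We consider two kinds of $K$-linear maps $\delta$ defined on $R$:
\begin{itemize}
\item[(I)] a degree-preserving $K$-derivation $\delta:R\to M$ into a finite
graded $R$-module;
\item[(II)] a difference $\delta=p-q:R\to R'$ of two finite homomorphisms of
graded algebras.
\end{itemize}
In both cases $\Ker\delta$ is a subalgebra of $R$, and $\delta$ is linear
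over it.

\begin{defn}
We call $\delta$ {\em{admissible}} if $\Ker(\delta_t)$ is full in $R_t$ for
general $t$ over $S$.
\end{defn}

Our aim is to show that $R$ is finite over $\Ker\delta$ when $\delta$ is
admissible. The formation of $\Ker\delta$ need not commute with general
specialization (see Example \ref{ex-root}). It does so once the finiteness
is known, and this lets us impose the equation $\delta=0$ in stages.

\begin{lem}\label{lem-stage}
Let $\delta$ be admissible. Let $\delta'$ be the composite of $\delta$ with
the projection to a graded quotient module of $M$ in case {\em{(I)}}, or to
a graded quotient algebra of $R'$ in case {\em{(II)}}. Then $\delta'$ is
admissible. If $R$ is finite over $E'=\Ker\delta'$, then
$E'_t=\Ker(\delta'_t)$ for general $t$, and $\delta|_{E'}$ is admissible.
\end{lem}

\begin{proof}
The first assertion follows from $\Ker(\delta_t)\subset\Ker(\delta'_t)$.
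If $R$ is finite over $E'$, then $\delta'$ is a homomorphism of finite
$E'$-modules. So $E'_t=\Ker(\delta'_t)$ by (S1). Hence
$\Ker(\delta_t)\subset E'_t\subset R_t$, and $\Ker(\delta_t)$ is full in
$E'_t$.
\end{proof}

By (S1), admissibility is also unaffected if we replace the target of
$\delta$ by a submodule containing the image.

\begin{prop}[Derivations]\label{prop-der}
Let $\delta:R\to M$ be an admissible derivation. Then $R$ is finite over
$\Ker\delta$.
\end{prop}

\begin{proof}
If $K$ has characteristic $\ell>0$, then $\Ker\delta$ contains all $\ell$-th
powers and we are done. Assume that $K$ has characteristic zero. We use
induction on $n=\dim M$, for all $R$ simultaneously. If $n\leq 0$, then
$\Ker\delta$ contains $R_m$ for every $m\gg 0$. So let $n\geq 1$.

Take a filtration $M=M^0\supset M^1\supset\dots\supset M^l=0$ by graded
submodules such that $M^i/M^{i+1}$ is a shift of $R/\mathfrak p_i$ for a
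homogeneous prime $\mathfrak p_i$. Put $E^i=\delta^{-1}(M^i)$. Suppose that
$R$ is finite over $E^i$. By Lemma \ref{lem-stage}, $\delta$ induces an
admissible derivation $E^i\to M^i/M^{i+1}$, whose kernel is $E^{i+1}$.
Its target is killed by the prime $\mathfrak p_i\cap E^i$, and
$\dim E^i/(\mathfrak p_i\cap E^i)\leq n$. Therefore it suffices to treat the
case where $\mathfrak pM=0$ for a homogeneous prime $\mathfrak p$ such that
$B=R/\mathfrak p$ has dimension $n$.

In this case $\delta|_{\mathfrak p}$ is $R$-linear. So $\delta(\mathfrak p)$
is a submodule of $M$, and $\delta$ induces a derivation
$$
\overline\delta:B\to\overline M=M/\delta(\mathfrak p).
$$
It is admissible, since $\Ker(\overline\delta_t)$ contains the image of
$\Ker(\delta_t)$.

We claim that $\overline\delta$ takes values in the torsion submodule of the
$B$-module $\overline M$. If not, there is a homogeneous $B$-linear map
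$\lambda:\overline M\to B$, of some degree, such that
$\partial=\lambda\circ\overline\delta$ is a non-zero derivation of $B$.
We enlarge $A'$ so that every prime number at most $\mu(B)$ is invertible in
it. For general $t$ over $S$, the algebra $B_t$ is a domain with
$\mu(B_t)=\mu(B)$, and $\partial_t$ is a non-zero derivation which vanishes
on a full subalgebra $F\subset B_t$. By Lemma \ref{lem-degree}, the extension
$\Frac B_t/\Frac F$ has degree at most $\mu(B)$. It is therefore separable.
This forces $\partial_t=0$, a contradiction. The claim is proved.

The torsion submodule of $\overline M$ has dimension less than $n$.
By induction, $B$ is finite over $\Ker\overline\delta$. Now $\Ker\delta$
contains $\mathfrak p^2$. It also maps onto $\Ker\overline\delta$: if
$\delta(a)=\delta(x)$ with $x\in\mathfrak p$, then $a-x\in\Ker\delta$.
Thus a common zero on $\Proj R$ of the homogeneous elements of $\Ker\delta$
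of positive degree would lie in $\Proj B$, and would be a common zero of
those of $\Ker\overline\delta$. There is no such point. We conclude by
\ref{say-graded}.
\end{proof}

\begin{prop}[Equalizers]\label{prop-eq}
Let $p,q:R\to R'$ be finite homomorphisms of graded algebras such that $p-q$
is admissible. Then $R$ is finite over $E=\Ker(p-q)$.
\end{prop}

\begin{proof}
We use induction on $n=\dim R'$, for all $R$ simultaneously. If $n\leq 0$,
then $E$ contains $R_m$ for every $m\gg 0$. So let $n\geq 1$.
In Steps \ref{step-norm} and \ref{step-cond} we assume that $R'$ is a domain.

\setcounter{step}{0}
\begin{step}\label{step-norm}
We may replace $R'$ by its normalization. Since $E$ contains the ideal
$\Ker p\cap\Ker q$, we may divide by it and assume that it is zero.
Then $R$ is reduced. Its minimal primes are $\Ker p$ and $\Ker q$, which may
coincide, and both have quotients of dimension $n$. The normalization
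$\widetilde R$ of $R$ is a product of one or two normal graded domains $C^i$.
The maps $p$ and $q$ extend to
$\widetilde p,\widetilde q:\widetilde R\to R'$. Each of these is the
projection to a factor followed by a finite injection, and every factor
occurs. Put $\widetilde E=\Ker(\widetilde p-\widetilde q)$. We show that
$\widetilde R$ is finite over $\widetilde E$.

Choose a positive integer $b$ such that every $C^i$ is generated in degrees
at most $b$ and satisfies $\mu(C^i)\leq b$. Put $N=(b^2)!$. Let $t$ be
general over $S$. By (S1) and (S2), the above description of
$R\subset\widetilde R$, $\widetilde p$, and $\widetilde q$ remains valid
at $t$. The subalgebra $F=\Ker(p_t-q_t)$ is full in $R_t$, hence in
$\widetilde R_t$. If an element of $F$ is zero in one factor, then it is
killed by both $p_t$ and $q_t$, so it is zero. Thus $F$ is a domain, and it
embeds as a full subalgebra in every $C^i_t$.

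Let $F'$ be the normalization of $F$. Since the $C^i_t$ are normal, the
inclusion of $F$ extends to $F'\subset\widetilde R_t$. The maps
$\widetilde p_t$ and $\widetilde q_t$ restrict to the same injection of $F$
into the domain $R'_t$. Hence they agree on $F'$.

Let $x\in\Proj C^i_t$. Take a homogeneous $c\in C^i_t$ with
$0<\deg c\leq b$ which does not vanish at $x$. By Lemma \ref{lem-degree},
the minimal polynomial of $c$ over $\Frac F$ has degree $r\leq b$.
Its coefficients lie in the normal domain $F'$. By taking homogeneous parts,
we obtain a relation
$$
c^r+a_1c^{r-1}+\dots+a_r=0,\qquad a_j\in F'_{j\deg c}.
$$
Some $a_j$ does not vanish at $x$, and its degree divides $N$. Therefore the
elements of degree $N$ in $\Ker(\widetilde p_t-\widetilde q_t)$ have no
common zero on $\Proj\widetilde R_t$.

The number $N$ does not depend on $t$. In this single degree, the kernel
commutes with general specialization. A common zero of $\widetilde E_N$ on
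$\Proj\widetilde R$ would thus specialize to a common zero at $t$.
So there is none, and $\widetilde R$ is finite over $\widetilde E$.
\end{step}

\begin{step}\label{step-cond}
We have $E=R\cap\widetilde E$. Let $\mathfrak c\subset R$ be the conductor
of $\widetilde R$ into $R$. It is a homogeneous ideal of $\widetilde R$ with
$\dim\widetilde R/\mathfrak c<n$. By Step \ref{step-norm}, we have two finite
homomorphisms of graded algebras
$$
u,v:R\times\widetilde E\to\widetilde R/\mathfrak c,\qquad
u(a,a')=a,\quad v(a,a')=a'.
$$
For general $t$ over $S$, we have
$\widetilde E_t=\Ker(\widetilde p_t-\widetilde q_t)$ by (S1). So
$F=\Ker(p_t-q_t)$ is a full subalgebra of both $R_t$ and $\widetilde E_t$.
Its diagonal image is full in $R_t\times\widetilde E_t$ and lies in
$\Ker(u_t-v_t)$. Hence $u-v$ is admissible. By induction,
$R\times\widetilde E$ is finite over $G=\Ker(u-v)$.

If $(a,a')\in G$, then $a'\in a+\mathfrak c\subset R$, so $a'\in E$.
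By projecting to the second factor, we see that $\widetilde E$ is finite
over $E$. Hence $\widetilde R$ is finite over $E$. Then $E$ is Noetherian,
and the submodule $R$ is finite over $E$ as well.
\end{step}

\begin{step}
Let $R'$ be arbitrary of dimension $n$, with minimal primes
$\mathfrak q_1,\dots,\mathfrak q_l$ and nilradical $\mathfrak n$.
For a homogeneous ideal $J\subset R'$, put
$$
E(J)=\{a\in R\mid p(a)-q(a)\in J\}.
$$
Suppose that $R$ is finite over $E(J)$. By Lemma \ref{lem-stage}, the map
$p-q:E(J)\to R'/\mathfrak q_i$ is admissible. Its kernel is
$E(J\cap\mathfrak q_i)$. By the case of a domain, $R$ is finite over
$E(J\cap\mathfrak q_i)$. Starting from $J=R'$, we find that $R$ is finite
over $E(\mathfrak n)$.

Suppose next that $R$ is finite over $E(\mathfrak n^i)$ for some $i\geq 1$.
The maps $p$ and $q$ define the same structure of a finite
$E(\mathfrak n^i)$-module on $\mathfrak n^i/\mathfrak n^{i+1}$. The identity
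$$
(p-q)(aa')=p(a)\,(p-q)(a')+q(a')\,(p-q)(a)
$$
shows that $p-q$ induces a derivation
$E(\mathfrak n^i)\to\mathfrak n^i/\mathfrak n^{i+1}$. It is admissible by
Lemma \ref{lem-stage}, and its kernel is $E(\mathfrak n^{i+1})$.
By Proposition \ref{prop-der}, $R$ is finite over $E(\mathfrak n^{i+1})$.
\end{step}
Since $\mathfrak n$ is nilpotent, $R$ is finite over $E(0)=E$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

We first prove the statement about the generic fiber, in the setting of
\ref{say-spec}.

\begin{thm}\label{thm-key}
Let $X$ be a proper scheme over $K$ and let $L$ be a line bundle on $X$.
Assume that $e(X_t,L_t)=1$ for general $t$ over $S$. Then $L$ is semi-ample.
\end{thm}

\begin{proof}
The assumption is inherited by the positive powers of $L$, and by the
pull-back of $L$ to any proper $K$-scheme mapping to $X$. It implies that
$L$ is nef, because $L\cdot C=L_t\cdot C_t\geq 0$ for a given curve $C$ and
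general $t$ over $S$. We use induction on $n=\dim X$. The case $n\leq 0$ is
trivial.

In Steps \ref{step-big} and \ref{step-small}, $X$ is a normal variety.
By Chow's lemma, there is a birational morphism $f:X'\to X$ from a normal
projective variety. Since $f_*\mathcal O_{X'}\simeq\mathcal O_X$, the bundle
$L$ is semi-ample if $f^*L$ is. So in these two steps we may assume that $X$
is projective.

\setcounter{step}{0}
\begin{step}\label{step-big}
Assume that the top self-intersection number of $L$ is positive. Then $L$ is
nef and big. By Kodaira's lemma, $L^r\simeq H\otimes\mathcal O_X(G)$ for some
$r>0$, an ample line bundle $H$, and an effective Cartier divisor $G$.
Fujita's vanishing theorem, which holds in every characteristic, gives
$j>0$ such that $H^1(X,H^j\otimes N)=0$ for every nef line bundle $N$
(see \cite{fujita} and \cite[Theorem 1.5]{keeler}). For $m\geq j$ we have
$$
L^{rm}\otimes\mathcal O_X(-jG)\simeq H^j\otimes L^{r(m-j)}.
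$$
Hence $H^0(X,L^{rm})\to H^0(jG,L^{rm})$ is surjective. By induction, $L$ is
semi-ample on the scheme $jG$. So, for sufficiently large and divisible $m$,
the bundle $L^{rm}$ has no base point on $G$. It has none outside $G$,
because $H^m$ is free.
\end{step}

\begin{step}\label{step-small}
Assume that the top self-intersection number of $L$ is zero. Fix an ample
line bundle $N$ on $X$, and let $\nu<n$ be the largest integer with
$c_1(L)^\nu\cdot c_1(N)^{n-\nu}>0$. Some $\nu$-dimensional subvariety of $X$
has positive degree with respect to $L$. Let $W$ be its normalization and put
$w=c_1(L)^\nu\cdot W>0$. By induction, the pull-back of $L^c$ to $W$ is free
for some $c>0$. We show that $L^{c\cdot w!}$ is free on $X$.

Let $t$ be general over $S$. Then $X_t$ and $W_t$ are normal varieties, and
$L_t^c$ is free on $W_t$. Write $L_t\simeq g^*H$ with $g:X_t\to Y$ as in
Lemma \ref{lem-contr}. Then $Y$ is a normal variety. The number
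$c_1(L_t)^i\cdot c_1(N_t)^{n-i}$ is positive exactly when $i\leq\dim Y$,
so $\dim Y=\nu$ by (S2). Since $c_1(L_t)^\nu\cdot W_t=w>0$, the morphism
$W_t\to Y$ is surjective and generically finite. Its degree is
$$
r=w/c_1(H)^\nu\leq w,
$$
because $c_1(H)^\nu$ is a positive integer.

Let $W_t\to W'\to Y$ be the Stein factorization. The pull-back of $H^c$ to
$W'$ is free. Given a closed point $y\in Y$, we can therefore choose a
section $s$ of this pull-back which vanishes at none of the finitely many
points over $y$. Since $Y$ is normal, the norm of $s$ is a regular section
of $H^{cr}$. It does not vanish at $y$, because $s$ is invertible over a
neighborhood of $y$. Thus $H^{cr}$ is free, and so is $L_t^{c\cdot w!}$.
The number $c\cdot w!$ does not depend on $t$. By (S3), $L^{c\cdot w!}$ is
free.
\end{step}

\begin{step}\label{step-red}
Let $X$ be reduced. Let $\widetilde X\to X$ be the normalization, and let
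$D\subset X$ and $\widetilde D\subset\widetilde X$ be the subschemes defined
by the conductor. They have dimension less than $n$. By
Steps \ref{step-big} and \ref{step-small} and by induction, we may replace
$L$ by a power and assume that it is free on $\widetilde X$ and on $D$. Put
$$
R=R(\widetilde X,L)\times R(D,L),\qquad R'=R(\widetilde D,L).
$$
Let $p,q:R\to R'$ be the pull-backs from the first and the second factor.
They are finite by Lemma \ref{lem-bc}. The exact sequence of sheaves on $X$
$$
0\to\mathcal O_X\to\mathcal O_{\widetilde X}\oplus\mathcal O_D
\to\mathcal O_{\widetilde D}\to 0
$$
shows that $\Ker(p-q)=R(X,L)$.

By (S4), we have $R_t=R(\widetilde X_t,L_t)\times R(D_t,L_t)$ and
$R'_t=R(\widetilde D_t,L_t)$ for general $t$. So $\Ker(p_t-q_t)$ contains
the image of $R(X_t,L_t)$. This image is full when $e(X_t,L_t)=1$.
Hence $p-q$ is admissible. By Proposition \ref{prop-eq}, $R$ is finite over
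$R(X,L)$. By \ref{say-graded}, there is $m>0$ such that the sections in
$H^0(X,L^m)$ have no common zero on $\widetilde X$. Therefore $L^m$ is free.
\end{step}

\begin{step}
Let $X$ be arbitrary. Let $\mathcal N$ be the nilradical of $\mathcal O_X$,
and let $X^i$ be the subscheme defined by $\mathcal N^i$. By
Step \ref{step-red}, $L$ is semi-ample on $X^1$. Suppose that it is
semi-ample on $X^i$. After passing to a power, we may assume that it is free
on $X^i$. Put $\mathcal I=\mathcal N^i/\mathcal N^{i+1}$. This is a coherent
sheaf on $X^i$, and we have an exact sequence
$$
0\to\mathcal I\to\mathcal O_{X^{i+1}}\to\mathcal O_{X^i}\to 0 .
$$
The connecting homomorphisms give a map
$$
\delta:R=R(X^i,L)\to M=\bigoplus_{m\geq 0}H^1(X^i,\mathcal I\otimes L^m).
$$
Its kernel consists of the sections which extend to $X^{i+1}$.
By Lemma \ref{lem-bc}, $M$ is a finite $R$-module. If $s_\alpha$ are local
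lifts of a section $s$, then $\delta(s)$ is represented by the cocycle
$s_\beta-s_\alpha$. The identity
$$
s_\beta s'_\beta-s_\alpha s'_\alpha
=s_\beta(s'_\beta-s'_\alpha)+s'_\alpha(s_\beta-s_\alpha)
$$
shows that $\delta$ is a derivation.

By (S1) and (S4), for general $t$ the map $\delta_t$ is the connecting
homomorphism for the thickening $X^i_t\subset X^{i+1}_t$. So its kernel
contains the image of $R(X_t,L_t)$, and $\delta$ is admissible.
By Proposition \ref{prop-der}, $R$ is finite over $\Ker\delta$. Hence, for
some $m>0$, the sections of $L^m$ on $X^{i+1}$ have no common zero.
Thus $L$ is semi-ample on $X^{i+1}$.
\end{step}
Since $X^i=X$ for $i\gg 0$, the bundle $L$ is semi-ample.
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{main2}}}]
By Noetherian induction, it is enough to prove the following. Every integral
closed subscheme $Z$ of $T$ has a non-empty affine open subset $U$ which is
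either disjoint from $T_e$, or is contained in $T_e$ and has the properties
(1), (2), and (3).

We may assume that $T_e\cap Z$ is dense in $Z$. Let $\Spec A$ be a non-empty
affine open subset of $Z$ and put $S=T_e\cap\Spec A$. We have
$e(X_t,L_t^e)=1$ for every $t\in S$. By Theorem \ref{thm-key}, $L^e$ is
semi-ample on the geometric generic fiber over $A$. Hence $L$ is semi-ample
on the generic fiber. Lemma \ref{lem-generic} gives an open subset $U$ with
the properties (1), (2), and (3). By (3), the exponent is constant on $U$.
Since $U$ meets $S$, we have $U\subset T_e$.

For the last assertion, suppose that the exponent is at most $b$ on a dense
subset of $T$. Then the constructible set $T_{b!}$ is dense, so it contains
the generic point.
\end{proof}

\section{Proofs of the uniformity theorems}\label{sec5}

\begin{proof}[Proof of {\em{Theorem \ref{main}}}]
By Theorem \ref{main2}, $T_1$ is constructible, and only finitely many
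semigroups $M(X_t,L_t)$ occur for $t\in T_1$. Each of them contains all large
integers.
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{thm-contr}}}]
It suffices to work over one of the finitely many subschemes $U=\Spec A$
given by Theorem \ref{main2} for $e=1$. By (1) and (2), the degrees of
generators of $R(X_t,L_t)$ are bounded and $h^0(X_t,L_t^m)$ is independent
of $t\in U$. Put $Y=\Proj R_U$. It is proper over $U$, and its fiber over $t$
is $Y_t$ by Lemma \ref{lem-contr}. By (2) and (3), the elements of $(R_U)_m$
have no common zero on $Y$ for every $m\gg 0$. As in the proof of
Lemma \ref{lem-degree}, $\mathcal O_Y(1)$ is an ample line bundle.
It restricts to $H_t$ on $Y_t$. All of its large powers are very ample over
$U$, hence on every fiber.
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{thm-num}}}]
We may assume that $k$ is algebraically closed. Since $\dim X\leq N$, the
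bundle $L\otimes\mathcal O_X(d)$ is generated by $N+1$ general sections.
So $L$ is a quotient of $\mathcal O_X(-d)^{\oplus(N+1)}$. Consider the
universal family over the Hilbert scheme of $\mathbb P^N_{\mathbb Z}$ with
polynomial $P$. Let $T'$ be the relative Quot scheme of quotients of
$\mathcal O(-d)^{\oplus(N+1)}$ with polynomial $Q$. It is of finite type
over $\mathbb Z$ (see \cite{grothendieck}). The universal scheme and the
universal quotient are flat over $T'$. By the fiberwise criterion for
flatness and by properness, the points over which the quotient is invertible
on the fiber form an open subscheme $T$, and the universal quotient is a line
bundle over $T$. Every pair $(X,L)$ under consideration is a geometric fiber
of this family. We apply Theorem \ref{main} to the $e$-th power of the
universal quotient.
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{thm-pairs}}}]
Under (i), the base point free theorem for semi log canonical pairs
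\cite[Theorem 1.16]{fujino-slc} states that $L_t^m$ is free for every
$m\gg 0$. Under (ii), the same conclusion is \cite[Theorem 13.1]{fujino-fund}
(see also \cite{ambro}). In both cases $t\in T_1$, so the number $m_0$ of
Theorem \ref{main} works.
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{thm-modp}}}]
An infinite set of primes is dense in $\Spec\mathcal O_F$. So the condition
is sufficient by Theorem \ref{main2}. It is necessary by
Lemma \ref{lem-generic}.
\end{proof}

\begin{proof}[Proof of {\em{Corollary \ref{cor-locus}}}]
Let $\Sigma$ be the set in question. If the exponent is at most $b$ on
$\Sigma$, then $\Sigma=T_{b!}$, which is constructible. Conversely, assume
that $\Sigma$ is constructible, and let $Z$ be an integral closed subscheme
of $T$. If the generic point of $Z$ is not in $\Sigma$, then $\Sigma$ misses
a non-empty open subset of $Z$. Otherwise the exponent is constant on a
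non-empty open subset of $Z$ by Lemma \ref{lem-generic}. By Noetherian
induction, the exponent takes finitely many values on $\Sigma$.
\end{proof}

\section{Examples}\label{sec6}

The following examples are elementary and of a familiar kind. The first one
shows that the bound on the exponent is needed even for smooth curves.

\begin{ex}\label{ex-torsion}
Let $C$ be a complex elliptic curve, let $T=\Pic^0(C)$, and let $L$ be a
Poincar\'e bundle on $X=C\times T$. Then $e(X_t,L_t)$ is the order of $t$.
So $L_t$ is semi-ample on the dense set of torsion points, but not on the
generic fiber. The set $T_1$ is a single point. In particular, $T_1$ need
not be open.
\end{ex}

\begin{ex}
The set $T_1$ need not be closed either. Consider the degeneration of
$\mathbb P^1\times\mathbb P^1$ to the Hirzebruch surface $\mathbb F_2$.
One of the two rulings specializes to $\sigma+f$, where $\sigma$ is the
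negative section and $f$ is a fiber. The corresponding line bundle is free on
the general fiber. It is not nef on $\mathbb F_2$, since
$(\sigma+f)\cdot\sigma=-1$.
\end{ex}

The next example shows that the exponent in Theorem \ref{thm-modp} cannot be
computed on the reduced fibers.

\begin{ex}
Let $C$ be an elliptic curve over $A=\mathbb Z[1/N]$ for a suitable $N$, and
let $\xi$ be a generator of $H^1(C,\mathcal O_C)$. Put
$X=C\times_A\Spec A[\varepsilon]/(\varepsilon^2)$. Let $L$ be the line bundle
given by the cocycle $1+\varepsilon\xi$. It is trivial on $C$. On a fiber,
$L^m$ is free if and only if the section $1$ extends from the reduced curve,
that is, if and only if $m\xi=0$. So the exponent is $\ell$ in characteristic
$\ell>0$, and $L$ is not semi-ample in characteristic zero. On every reduced
fiber the exponent is one.
\end{ex}

Finally, fullness cannot be weakened to finiteness in the hypothesis of
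Proposition \ref{prop-eq}.

\begin{ex}\label{ex-root}
Let $A=\mathbb C[z,z^{-1}]$ and $R=R'=K[x,y]$. Let $p$ be the identity, and
define $q$ by $q(x)=x$ and $q(y)=zy$. Then $\Ker(p-q)=K[x]$, and $R$ is not
finite over it. If $t$ is a primitive $n$-th root of unity, then
$\Ker(p_t-q_t)=\mathbb C[x,y^n]$. Thus $R_t$ is finite over
$\Ker(p_t-q_t)$ for a dense set of points $t$. The subalgebra
$\mathbb C[x,y^n]$ is full only when $n=1$.
\end{ex}

\end{document}
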